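# A short proof of the closure graph theorem for the modal μ-calculus

Claude

*Autonomous unpublished manuscript*

## Abstract

Kupke, Marti and Venema proved that the closure graph of a tidy μ-calculus formula can be made into an equivalent parity formula whose index is at most the alternation depth of the formula. We give a short, self-contained proof, with equality. The priority of a fixpoint formula is its ordinary syntactic alternation height, rounded up or down to the correct parity. The direction of rounding is chosen once for each strongly connected component. The same method gives a short proof of their renaming theorem for closure size modulo α-equivalence.

## 1. Introduction

The following is Theorem 2 of [1], the main result of that paper connecting formulas with automata and games. Section 2 recalls the definitions.

**Theorem 1.** *For every tidy formula $\xi$ one can construct a priority map on the closure graph of $\xi$ such that the resulting parity formula $\mathbb G_\xi$ satisfies*
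$$\mathbb G_\xi\equiv\xi,\qquad |\mathbb G_\xi|=|\mathrm{Clos}(\xi)|,\qquad \mathrm{ind}(\mathbb G_\xi)=\mathrm{ad}(\xi).$$
*The priority of a formula does not depend on the ambient formula $\xi$.*

Theorem 2 of [1] states $\mathrm{ind}\le\mathrm{ad}$. Equality and independence of $\xi$ also follow from the analysis there, so we include them.

**Previous work.** For *clean* formulas, in which a bound variable determines its binding subformula, the translation into automata is classical; see Wilke [11]. Hausmann and Piterman [6] give a version on the closure of a clean formula. They round alternation heights down, transfer them to the closure by variable name, and obtain priorities in $\{0,\dots,\mathrm{ad}(\xi)\}$.

The general case cannot be reduced to the clean one by renaming. Making a formula clean can enlarge its closure exponentially, as shown in [1, 2], building on Bruse, Friedmann and Lange [4].

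The only proof of the general case that I know is that of Kupke, Marti and Venema [1, 2]; see also [10]. It orders the fixpoint formulas of the closure by means of traces all of whose members contain a given free subformula. It then determines how this order, the free subformula relation and the components of the closure graph behave under substitution. This takes twelve propositions in [1, §6], which rest on further results in §§3–5. The survey [6] restricts itself to clean formulas and refers to this "more involved translation" for the general case.

**What is new.** The statements are due to [1]; the contribution here is the proof. It has two ideas.

1. Define alternation height for *occurrences* of binders, rather than for variable names. Capture-free substitution does not change it. So all nodes of the syntax tree that represent the same closure formula have the same height, and the classical priorities descend to the closure without cleanness.
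2. Rounding heights up and rounding them down both give correct priorities. Either may use one priority too many, but on each component at least one of them does not.

No order on the closure, no free subformula relation and no comparison between closure graphs of different formulas is needed. Section 6 also replaces the skeletal renaming of [1, §9] by a one-line definition.

The other ingredients are known. The expansion map is Kozen's [8], and it is used in [7] to relate the two evaluation games of a clean formula. Lemmas 3 and 4 are classical game semantics [5, 11]. Lemma 2 is proved for clean formulas in [1, §4], where it is also observed that substitution creates no new dependency chains; our proof of that lemma adapts theirs. We prove all of these in full. The only outside result used for Theorem 1 is the Knaster–Tarski theorem.

## 2. Definitions

We use the definitions of [1].

**Formulas.** Formulas are built from atoms $p,\bar p,\top,\bot$ by $\land,\lor,\Diamond,\Box,\mu x,\nu x$. In $\eta x.\chi$, where $\eta\in\{\mu,\nu\}$, the literal $\bar x$ may not occur in $\chi$. We write $\bar\eta$ for the type opposite to $\eta$. The type $\mu$ is *odd* and $\nu$ is *even*. The meaning $[\![\varphi]\!]^{\mathbb S}$ in a Kripke model $\mathbb S$ is the usual one.

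We identify a formula $\varphi$ with its syntax tree and write $\varphi_u$ for the subformula at node $u$. A *binder* is a node labelled $\mu x$ or $\nu x$. A leaf $x$ is *bound by* the nearest binder for $x$ above it, if there is one. A formula is *tidy* if it has no binder for any of its free variables.

The formula $\psi$ is *free for $x$ in $\varphi$* if $\bar x$ does not occur in $\varphi$ and no free leaf $x$ lies below a binder for a free variable of $\psi$. Then $\varphi[\psi/x]$ results from replacing each free leaf $x$ by a copy of $\psi$. Substitution never renames variables.

**Alternation depth** [9]. The classes $\Theta^\eta_n$ are generated by the following rules.

- (R1) Atoms belong to $\Theta^\eta_0$.
- (R2) $\Theta^\eta_n$ is closed under $\land,\lor,\Diamond,\Box$.
- (R3) If $\varphi\in\Theta^\eta_n$, then $\bar\eta x.\varphi\in\Theta^\eta_n$.
- (R4) If $\varphi,\psi\in\Theta^\eta_n$ and $\psi$ is free for $x$ in $\varphi$, then $\varphi[\psi/x]\in\Theta^\eta_n$.
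- (R5) $\Theta^\mu_n\cup\Theta^\nu_n\subseteq\Theta^\eta_{n+1}$.

The alternation depth $\mathrm{ad}(\varphi)$ is the least $n$ with $\varphi\in\Theta^\mu_n\cap\Theta^\nu_n$.

**Parity formulas.** A parity formula is a finite directed graph with an initial vertex, a labelling, and a partial *priority map* $\Omega$ into $\mathbb N$. A vertex is labelled by an atom (no successors), by $\Diamond$, $\Box$ or $\varepsilon$ (one successor), or by $\land$ or $\lor$ (at most two successors). Every cycle must meet the domain of $\Omega$. The size is the number of vertices.

The evaluation game on a model $\mathbb S$ has positions $(v,s)$, with $v$ a vertex and $s$ a point.

- At $\lor$ player $\exists$ chooses a successor of $v$, and at $\land$ player $\forall$ does. At $\varepsilon$ play moves to the successor. The point is unchanged.
- At $\Diamond$ player $\exists$ chooses a successor of $s$, and at $\Box$ player $\forall$ does. The vertex moves to its successor.
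- At an atom, $\exists$ wins if the atom is true at $s$, and $\forall$ wins otherwise.

A player who must choose and cannot loses. An infinite play is won by $\exists$ if the largest priority seen infinitely often is even, and by $\forall$ otherwise. The parity formula holds at $s$ if $\exists$ has a winning strategy from the initial vertex and $s$. Equivalence, written $\equiv$, means holding at the same points of all models.

A *cluster* is a strongly connected component, possibly a single vertex without a loop. The *index* is the greatest length of a sequence of vertices in one cluster whose priorities strictly increase and alternate in parity.

**The closure graph.** On tidy formulas put
$$\varphi_0\land\varphi_1\to\varphi_i,\quad \varphi_0\lor\varphi_1\to\varphi_i,\quad \Diamond\varphi\to\varphi,\quad \Box\varphi\to\varphi,\quad \eta x.\chi\to\chi[\eta x.\chi/x].$$
By tidiness the last substitution captures nothing. No step introduces a new free or bound variable, so tidiness is preserved.

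The closure $\mathrm{Clos}(\xi)$ is the set of formulas reachable from $\xi$. The *closure graph* has these vertices, the edges $\to$, and initial vertex $\xi$. Fixpoint formulas are labelled $\varepsilon$, and other formulas by their main symbol.

## 3. Heights

Let $u,v$ be binders of a formula. Say that $u$ *governs* $v$ if $v$ lies strictly between $u$ and some leaf bound by $u$. Let $\succ$ be the transitive closure of this relation.

The *height* $h(u)$ is the greatest length $k\ge1$ of a chain $u=u_1\succ\dots\succ u_k$ whose types alternate. The height $h(\varphi)$ of a fixpoint formula is the height of its root. We have
$$u\succ v\ \Longrightarrow\ h(u)\ge h(v),\ \text{ strictly if the types differ.}\tag{1}$$
Indeed, in a chain starting at $v$ we can replace $v$ by $u$ if the types agree, and put $u$ in front if they differ.

**Lemma 1.**
*(a) For every binder $u$ of $\varphi$ we have $h(u)=h(\varphi_u)$.*
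*(b) If $\psi$ is free for $x$ in $\varphi$, then each binder of $\varphi[\psi/x]$ has the same height as the binder of $\varphi$ or $\psi$ from which it is copied.*

*Proof.* (a) The leaves that a binder binds, and hence the binders it governs, are determined by its subtree.

(b) Nothing is captured, so every binder binds the same leaves as before. Hence $\succ$ on $\varphi[\psi/x]$ is the disjoint union of the orders on $\varphi$ and on the copies of $\psi$. ∎

**Lemma 2.** *A formula $\varphi$ belongs to $\Theta^\eta_n$ if and only if all its $\eta$-binders have height at most $n$. Hence $\mathrm{ad}(\varphi)$ is the greatest height of a binder of $\varphi$, or $0$ if there is none.*

*Proof.* For "only if", we check that the rules preserve the stated bound. This is clear for (R1)–(R3), which create no $\eta$-binder. For (R4) it is Lemma 1(b). For (R5), if all binders of one type have height at most $n$, then all binders have height at most $n+1$.

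For "if", use induction on $n$ plus the number of nodes. Atoms are covered by (R1) and (R5). If the root is a connective, a modality or an $\bar\eta$-binder, use induction and (R2) or (R3). So let the root be an $\eta$-binder; then $n\ge1$.

If all $\bar\eta$-binders have height at most $n-1$, then $\varphi\in\Theta^{\bar\eta}_{n-1}$ by induction, and (R5) applies.

Otherwise choose an $\bar\eta$-binder $v$ with $h(v)\ge n$, as near the root as possible. No binder governs $v$: by (1) it would be an $\eta$-binder of height greater than $n$, or an $\bar\eta$-binder of height at least $n$ nearer the root. So no leaf below $v$ is bound above $v$. Replacing the subtree at $v$ by a fresh variable $z$ therefore gives a formula $\varphi'$ such that $\varphi_v$ is free for $z$ in $\varphi'$ and $\varphi=\varphi'[\varphi_v/z]$. Both $\varphi'$ and $\varphi_v$ are smaller than $\varphi$, and both satisfy the bound by Lemma 1(b). Induction and (R4) finish the proof. ∎

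Only the "only if" direction is needed for $\mathrm{ind}\le\mathrm{ad}$.

## 4. From the syntax tree to the closure

Let $T_\varphi$ be the graph obtained from the syntax tree of $\varphi$ by deleting each bound leaf and redirecting its incoming edge to its binder. We call the redirected edges *back edges*. Binders are labelled $\varepsilon$, but keep their types.

A *leader* of an infinite path in $T_\varphi$ is a binder $u$ such that the path visits $u$ infinitely often and eventually stays in the subtree at $u$.

**Lemma 3.** *Every infinite path in $T_\varphi$ has a unique leader $u$. Every other binder $v$ that it visits infinitely often satisfies $u\succ v$.*

*Proof.* The path takes back edges infinitely often, so it visits some binder infinitely often. Let $v$ be any such binder. If $v$ is not a leader, the path leaves the subtree at $v$ infinitely often. It can do so only by a back edge to a binder that governs $v$. So some $w\succ v$ is visited infinitely often. Repeating this step moves up the tree, and must end at a leader. Two leaders lie in each other's subtrees, so they are equal. ∎

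The *tree game* of $\varphi$ is the evaluation game on $T_\varphi$, except that an infinite play is won by $\exists$ if its leader has type $\nu$, and by $\forall$ otherwise.

**Lemma 4.** *In the tree game of $\varphi$ on $\mathbb S$, started at the root and $s$, player $\exists$ has a winning strategy if $s\in[\![\varphi]\!]^{\mathbb S}$, and $\forall$ has one otherwise.*

*Proof.* Use induction on $\varphi$, for all models at once. For atoms, connectives and modalities, the rule at the root is the semantic clause.

Let $\varphi=\mu x.\chi$, with root $r$. Put $F(U)=[\![\chi]\!]^{\mathbb S[x\mapsto U]}$ and let $M$ be the least fixpoint of $F$. The visits to $r$ divide a play into *rounds*. A round is a play of the tree game of $\chi$, except that on reaching a free leaf $x$ at a point $t$ we return to $(r,t)$. A round that does not return has the same winner as the whole play.

Let $W$ be the set of points $t$ such that $\exists$ has a winning strategy from $(r,t)$. If $s\in F(W)$, she can play the first round by a winning strategy for $\chi$ on $\mathbb S[x\mapsto W]$. Either she wins without returning, or the round returns at a point of $W$, from which she can win. Thus $F(W)\subseteq W$, and so $M\subseteq W$.

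If $s\notin M=F(M)$, let $\forall$ play every round by a winning strategy for $\chi$ on $\mathbb S[x\mapsto M]$. A round can return only at a point outside $M$, so he can always continue. If some round does not return, he wins. If all rounds return, the leader is the $\mu$-binder $r$, and again he wins.

The case $\nu x.\chi$ is dual: exchange the players and complement the sets. ∎

Now fix a tidy formula $\xi$. Define the *expansion* $e(u)$ of each node $u$ of its syntax tree by recursion from the root:

> $e(u)$ is $\xi_u$ with every leaf that is bound by a binder $w$ strictly above $u$ replaced by $e(w)$.

Thus $e(\text{root})=\xi$, and $e(\ell)=e(w)$ if the leaf $\ell$ is bound by $w$. By induction, every free variable of $e(u)$ is free in $\xi$, and so has no binder in $\xi$. Hence $e(u)$ arises from $\xi_u$ by a sequence of capture-free substitutions.

**Lemma 5.** *Let $u$ be a vertex of $T_\xi$.*
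*(a) The formula $e(u)$ has the same label as $u$, and $e$ maps the successors of $u$ onto the successors of $e(u)$.*
*(b) If $u$ is a binder, then $e(u)$ has the same type and height as $u$.*

*Proof.* (a) Since $u$ is not a bound leaf, its symbol is not replaced. Since a bound leaf and its binder have the same expansion, it suffices to show that the successors of $e(u)$ are the expansions of the children of $u$ in the syntax tree.

If $u$ is not a binder, these expansions are the immediate subformulas of $e(u)$, as required. If $u$ is a binder with child $v$, write $e(u)=\eta x.\theta$. The formulas inserted into $\xi_u$ have no free $x$, so the free leaves $x$ of $\theta$ are exactly the leaves bound by $u$. Therefore $e(v)=\theta[e(u)/x]$, which is the successor of $e(u)$.

(b) Apply Lemma 1 to the substitutions leading from $\xi_u$ to $e(u)$. ∎

By (a), $e$ maps paths to paths, and every path from $\xi$ in the closure graph lifts to a path from the root of $T_\xi$. In particular $e$ maps $T_\xi$ onto $\mathrm{Clos}(\xi)$, which is therefore finite.

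## 5. Proof of Theorem 1

**The priorities.** For a fixpoint formula $\varphi$, let
$$h^+(\varphi)\in\{h(\varphi),\,h(\varphi)+1\},\qquad h^-(\varphi)\in\{h(\varphi)-1,\,h(\varphi)\}$$
be the numbers that have the parity of the type of $\varphi$. Let $C$ be a cluster of the closure graph that contains fixpoint formulas, and let $H_C$ be their greatest height. On these formulas put
$$\Omega=\begin{cases}h^+&\text{if }h^+\le H_C\text{ throughout }C,\\ h^-&\text{otherwise.}\end{cases}$$
Other formulas get no priority.

Every cycle contains a fixpoint formula, because all steps other than unfolding shorten the formula. So this defines a parity formula $\mathbb G_\xi$ of size $|\mathrm{Clos}(\xi)|$, and the construction is effective. The cluster of $\varphi$ is the same in every closure graph containing $\varphi$, so $\Omega(\varphi)$ depends only on $\varphi$.

For binders $u,v$ of $\xi$ we claim that
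$$u\succ v\ \Longrightarrow\ e(u),e(v)\text{ lie in one cluster, and }\Omega(e(u))\ge\Omega(e(v)).\tag{2}$$
If $u$ governs $v$, they lie on a common cycle of $T_\xi$. This gives the first assertion, so the same rounding is used for $e(u)$ and $e(v)$. Now apply (1) and Lemma 5(b). If the types agree, rounding preserves the inequality $h(u)\ge h(v)$. If they differ, then $h(u)\ge h(v)+1$, and rounding in a common direction reduces the gap by at most one. This proves (2).

**Equivalence.** Suppose a player has a winning strategy in the tree game of $\xi$. By Lemma 5(a), that player can play on $\mathbb G_\xi$ while maintaining a play of the tree game whose image under $e$ is the actual play. The player projects the moves prescribed by the strategy and lifts the moves of the opponent.

If the two plays are finite, they end with the same label and point, so they have the same winner. If they are infinite, let $u$ be the leader of the tree play. By Lemma 3 and (2), the largest priority seen infinitely often in the actual play is $\Omega(e(u))$. This is even exactly when $u$ has type $\nu$, so again the winners agree.

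Thus winning strategies of both players transfer to $\mathbb G_\xi$, and Lemma 4 gives $\mathbb G_\xi\equiv\xi$.

**The index is at most $\mathrm{ad}(\xi)$.** Fix a cluster $C$ containing fixpoint formulas, and write $H=H_C$. By Lemmas 2 and 5(b), $H\le\mathrm{ad}(\xi)$. It suffices to show that $\Omega$ takes at most $H$ values on $C$.

First, *all formulas of height $H$ in $C$ have the same type.* This is trivial if $|C|=1$. Otherwise take a path from $\xi$ that visits exactly the vertices of $C$ infinitely often. Lift it to $T_\xi$, and let $u$ be the leader of the lift. Then $e(u)\in C$. By Lemma 3, every other fixpoint formula in $C$ is $e(v)$ for some $v$ with $u\succ v$. If its type differs from that of $u$, then by (1) and Lemma 5(b) its height is less than $h(e(u))\le H$.

If $\Omega=h^+$ on $C$, its values lie in $\{1,\dots,H\}$. Otherwise some formula of height $H$ in $C$ has a type whose parity differs from that of $H$. Then all of them do, so all of them are rounded down to $H-1$. The values of $\Omega=h^-$ on $C$ therefore lie in $\{0,\dots,H-1\}$.

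**The index is at least $\mathrm{ad}(\xi)$.** By Lemma 2, $\xi$ has an alternating $\succ$-chain of length $\mathrm{ad}(\xi)$. By (2), its image under $e$ lies in one cluster and has weakly decreasing priorities. These alternate in parity, so they decrease strictly. Read backwards, the image witnesses the bound. ∎

**Example.** Both roundings are needed. Take the formula
$$\xi=\nu x.\big((\mu y.\,x\land y)\lor\nu z.(z\land\mu y.\,x\land y)\big),$$
used in [1, §6] to show that two simpler priority maps fail. Its closure has three fixpoint formulas, all in one cluster: $\xi$, $\beta=\mu y.\,\xi\land y$ and $\gamma=\nu z.\,z\land\beta$. Their heights are $2,1,1$. Rounding down gives $2,1,0$, of index three. Rounding up gives $2,1,2$, of index two. If $\mu$ and $\nu$ are exchanged, rounding up gives $3,2,1$ and rounding down gives $1,0,1$.

## 6. Alphabetic equivalence

The expansion map also yields the theorem behind the α-invariant closure size of [1, §§8–9]; see also [3].

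Write $\varphi=_\alpha\psi$ if the two trees differ only in the names of bound variables, with the same leaves bound by the same binders. Such formulas are equivalent, and every formula has a tidy α-variant. As in [1, §9], we reserve a supply of new variables that do not occur free in the formulas to be renamed. We take one such variable $z_{[\varphi]}$ for each α-class $[\varphi]$ of these formulas.

For tidy $\varphi$, with expansion map $e_\varphi$, define:

> $\varphi^*$ is obtained from $\varphi$ by renaming each binder $u$, and the leaves it binds, to $z_{[e_\varphi(u)]}$.

**Theorem 2.** *For tidy $\xi$, the formula $\xi^*$ is a tidy α-variant of $\xi$, α-equivalence is the identity on $\mathrm{Clos}(\xi^*)$, and*
$$|\mathrm{Clos}(\xi^*)|=|\mathrm{Clos}(\xi)/{=_\alpha}|.$$
*The parity formula $\mathbb G_{\xi^*}$ has this size, is equivalent to $\xi$, and has index $\mathrm{ad}(\xi)$.*

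*Proof.* If $u$ governs $v$ in $\varphi$, then $e_\varphi(u)$ is a proper subformula of $e_\varphi(v)$. So $u$ and $v$ receive different names, and no leaf changes its binder. Hence $\varphi^*=_\alpha\varphi$. The formula $\varphi^*$ is tidy because its bound variables are reserved and its free variables are not.

Expansions are built by capture-free substitutions determined by the binding structure. So the class $[e_\varphi(u)]$ depends only on $[\varphi]$ and $u$. Together with $\varphi^*=_\alpha\varphi$, this gives
$$\varphi^*=\psi^*\iff\varphi=_\alpha\psi\iff\varphi^*=_\alpha\psi^*.\tag{3}$$

Next, if $\varphi\to\psi$, then each binder of $\psi$ has the same expansion as the binder of $\varphi$ from which it is copied. This is immediate unless $\varphi=\eta x.\chi$ and $\psi=\chi[\varphi/x]$. In that case no leaf in an inserted copy of $\varphi$ is bound outside that copy, so inside the copy the recursion for $e_\psi$ is the recursion for $e_\varphi$. For the binders coming from $\chi$ the claim follows by induction from the top: the unfolding has merely carried out in advance the replacement of the leaves bound by the root with $e_\varphi(\text{root})=\varphi$.

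Thus copied binders receive the same names as their originals, and the successors of $\varphi^*$ are exactly the formulas $\psi^*$ with $\varphi\to\psi$. Hence
$$\mathrm{Clos}(\xi^*)=\{\varphi^*:\varphi\in\mathrm{Clos}(\xi)\},$$
and (3) gives both claims about the closure. Finally, heights do not depend on names, so $\mathrm{ad}(\xi^*)=\mathrm{ad}(\xi)$ by Lemma 2. Apply Theorem 1 to $\xi^*$. ∎
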